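\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathbf I}
\newcommand{\op}{\mathrm{op}}

\title{On sets avoiding angles close to $60^\circ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of a Euclidean space \textit{contains the angle} $\alpha$ if some three of its points form this angle. We prove that, for small $\delta$, the supremum of the Hausdorff dimensions of sets containing no angle within $\delta$ of $60^\circ$ has order $1/\delta$, and that the same is true for $120^\circ$. The upper bound follows from a Ramsey-type theorem: Any $e^{C_r/\varepsilon}$ points of a Euclidean unit ball include $r$ points whose squared distances agree up to $\varepsilon$.
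\end{abstract}

\maketitle

\section{Introduction}

A set $A\subseteq\R^d$ is said to \textit{contain the angle} $\alpha$ if $\angle yxz=\alpha$ for some distinct $x,y,z\in A$. Harangi, Keleti, Kiss, Maga, M\'ath\'e, Mattila and Strenner~\cite{HKK} asked: How large can the Hausdorff dimension of a set be if it contains no angle close to $\alpha$? More precisely, they introduced the function
\[
\widetilde C(\alpha,\delta):=\sup\{\dim A: A\subseteq\R^d \text{ for some } d,\ A \text{ contains no angle from } (\alpha-\delta,\alpha+\delta)\}.
\]
Note that the dimension $d$ of the ambient space is not restricted.

For small $\delta$, the answer is known exactly for all angles but two. A result of Erd\H os and F\"uredi~\cite{EF} gives $\widetilde C(0,\delta)=\widetilde C(\pi,\delta)=0$. It is shown in~\cite{HKK} that $\widetilde C(\pi/2,\delta)=1$, and that $\widetilde C(\alpha,\delta)=\infty$ if $\alpha\notin\{0,\pi/3,\pi/2,2\pi/3,\pi\}$ and $\delta$ is small enough. For the remaining angles $\alpha=\pi/3$ and $\alpha=2\pi/3$, the best bounds that we are aware of are
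\begin{equation}\label{eq:old}
\frac{c}{\delta\log(1/\delta)}\leq \widetilde C(\alpha,\delta)\leq\frac{C\log(1/\delta)}{\delta}.
\end{equation}
The upper bound is proved in~\cite{HKK}, and the lower bound is due to Harangi~\cite{H}. Our main result improves both of them and determines the order of magnitude.

\begin{theorem}\label{theorem:angles}
There are absolute constants $c,C,\delta_0>0$ such that
\[
c/\delta\leq \widetilde C(\alpha,\delta)\leq C/\delta\quad\text{for }\alpha\in\{\pi/3,2\pi/3\}\text{ and }0<\delta\leq\delta_0.
\]
\end{theorem}

Let us recall the origin of the logarithm in the upper bound of~\eqref{eq:old}. A set of dimension greater than $t$ contains $2^t$ points with comparable distances. Rounding these distances, one colors the pairs of points with $k=O(1/\delta)$ colors, and a monochromatic triangle is almost regular. Such a triangle exists once $2^t$ exceeds the multicolor Ramsey number $R_k(3)\leq 3\,k!$. This argument cannot give more, because $\log R_k(3)$ is now known to have order $k\log k$; the lower bound was first obtained by OpenAI, see~\cite{St,Ram}. We show that colorings that come from Euclidean distances behave better than arbitrary ones.

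\begin{theorem}\label{theorem:ramsey}
For every $r\geq3$ there is a constant $C_r$ with the following property. For all $d$ and $0<\varepsilon\leq1$, any set of at least $e^{C_r/\varepsilon}$ points in a unit ball of $\R^d$ contains $r$ points whose pairwise squared distances lie in an interval of length $\varepsilon$.
\end{theorem}

The dependence on $\varepsilon$ is optimal up to the value of $C_r$; see Subsection~\ref{subsection:lower}.

In Section~\ref{section:preliminaries} we study a random vector observed in Gaussian noise. The outcome is a kind of local limit theorem for inner products (Lemmas~\ref{lemma:window} and~\ref{lemma:admissible}), in which neither the dimension nor the lengths of the vectors play any role. Theorems~\ref{theorem:ramsey} and~\ref{theorem:angles} are proved in Sections~\ref{section:ramsey} and~\ref{section:angles}, respectively. Section~\ref{section:discussion} relates our arguments to earlier ones, and Section~\ref{section:problems} contains some open questions.

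\section{Preliminaries}\label{section:preliminaries}

We write $\|\cdot\|$ for the Euclidean norm of a vector and for the Hilbert--Schmidt norm of a matrix, and $\|\cdot\|_{\op}$ for the operator norm. For a random vector or matrix $W$, put $\Var W:=\E\|W-\E W\|^2$. Logarithms are natural. The symbols $H$, $I$ and $\KL$ stand for entropy, mutual information and relative entropy. We often use the variational inequality
\begin{equation}\label{eq:DV}
\int f\,d\mu\leq\KL(\mu\,\|\,\nu)+\log\int e^f\,d\nu,
\end{equation}
which is an equality when $d\mu$ is proportional to $e^f d\nu$.

\subsection{Properties of Gaussian observations}
Let $X$ be a random vector in $\R^d$ with a finitely supported law $\nu$, and let $(B_t)$ be an independent standard Brownian motion. Put $Y_t:=tX+B_t$. Denote by $\nu_t$ the law of $Y_t$ and by $(\F_t)$ the filtration generated by $(Y_t)$. Define
\[
a_t:=\E[X\mid\F_t],\qquad A_t:=\Cov(X\mid\F_t),\qquad m(t):=\E\|a_t\|^2.
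\]
Given $Y_t$, the path $(Y_u)_{u\leq t}$ is a Brownian bridge independent of $X$. Hence $a_t=a_t(Y_t)$ and $A_t=\nabla a_t(Y_t)$, where $a_t(y):=\nabla\log\E e^{\langle y,X\rangle-t\|X\|^2/2}$ is a smooth bounded function with bounded derivatives. The function $m$ is bounded and nondecreasing, and $\E A_t$ is nonincreasing in the positive semidefinite order $\preceq$. We need two standard identities; see~\cite{GSV} for the first one and~\cite{E13,EM} for the second one.

\begin{theorem}\label{theorem:immse}
We have
\[
I(X;Y_t)=\frac12\int_0^t\tr\E A_u\,du=\frac12\int_0^t\bigl(\E\|X\|^2-m(u)\bigr)\,du\quad\text{and}\quad m'(t)=\E\|A_t\|^2.
\]
The same is true if $X$ is Gaussian.
\end{theorem}

\begin{lemma}\label{lemma:replica}
Let $X'$ be a conditionally independent copy of $X$ given $Y_t$. Then $I(X;X')\leq t\,m(t)$.
\end{lemma}
\begin{proof}
Put $k:=\E\|X\|^2$ and $D:=\KL(\nu_t\,\|\,N(0,t\Id))$, so that $I(X;Y_t)=tk/2-D$. The sum $I(X,X';Y_t)+D$ is the expected relative entropy of the law of $Y_t$ given $(X,X')$ with respect to $N(0,t\Id)$. The pair $(X',Y_t)$ has the same law as $(X,Y_t)$, and $\E\langle X,X'\rangle=m(t)$. Thus~\eqref{eq:DV} gives
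\[
I(X,X';Y_t)+D\geq\E\Bigl[\langle Y_t,X+X'\rangle-\frac t2\|X+X'\|^2\Bigr]=tk-t\,m(t).
\]
By conditional independence, $I(X;X')=2I(X;Y_t)-I(X,X';Y_t)\leq t\,m(t)-D$.
\end{proof}

For $b>0$, we call $\nu$ \textit{$b$-stable} if
\[
\KL(\mu_b\,\|\,\nu_b)\leq\tfrac12\KL(\mu\,\|\,\nu)
\]
for every probability measure $\mu$ on the support of $\nu$. This property is invariant under translations. Every finitely supported measure is a mixture of stable ones.

\begin{lemma}\label{lemma:decomposition}
For every $b>0$ there is a finite-valued random variable $U$, with $(X,U)$ independent of $(B_t)$, such that all conditional laws of $X$ given $U$ are $b$-stable and $I(U;X)\leq2I(U;Y_b)$.
\end{lemma}
\begin{proof}
Choose $U$ maximizing $2I(U;Y_b)-I(U;X)$. Up to an additive constant, this quantity equals $H(X\mid U)-2I(X;Y_b\mid U)$, which is the average of a continuous function of the conditional law of $X$. Hence the maximum exists by Carath\'eodory's theorem. It is nonnegative because $U$ may be constant.

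Let $\eta$ be one of the conditional laws, and let $\mu$ be a probability measure on its support. For small $p>0$ we can write $\eta=p\mu+(1-p)\eta'$, where $\eta'$ is a probability measure with $\KL(\eta'\,\|\,\eta)=O(p^2)$. Refining $U$ according to this splitting and using maximality, we get $2p\KL(\mu_b\,\|\,\eta_b)\leq p\KL(\mu\,\|\,\eta)+O(p^2)$. It remains to let $p\to0$.
\end{proof}

\subsection{Properties of stable measures}\label{subsection:stable}

\begin{lemma}\label{lemma:stable}
Let $\nu$ be $b$-stable, let $0<t\leq b$, and let $f$ be a measurable function of at most linear growth, with scalar, vector or matrix values. Then
\begin{equation}\label{eq:variance}
\Var\E[f(Y_t)\mid X]\leq\frac{2t}b\,\E\Var(f(Y_t)\mid X).
\end{equation}
In particular, $\|\Cov X\|_{\op}\leq2/b$. If $f$ takes values in $[0,1]$, then
\begin{equation}\label{eq:concentration}
\Prob\bigl(\E[f(Y_t)\mid X]\geq\E f(Y_t)+1/8\bigr)\leq e^{-b/(64t)}.
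\end{equation}
\end{lemma}
\begin{proof}
It is enough to treat scalar $f$. Subtracting a constant, assume that $\E f(Y_t)=0$. Put $F:=\E[f(Y_t)\mid X]$, $n:=\lfloor b/t\rfloor\geq b/(2t)$ and $W:=\sum_{j=1}^nf(Y_{jt}-Y_{(j-1)t})$. The summands are independent and identically distributed given $X$, and the law of $W$ given $Y_b$ does not depend on the law of $X$. Therefore,~\eqref{eq:DV} and stability yield
\[
\lambda n\int F\,d\mu\leq\tfrac12\KL(\mu\,\|\,\nu)+\log\E e^{\lambda W}
\]
for all $\mu$ and $\lambda$. Optimizing over $\mu$, we obtain
\begin{equation}\label{eq:doubling}
\log\E e^{2\lambda nF}\leq2\log\E e^{\lambda W}.
\end{equation}
The terms of order $\lambda^2$ give $2n^2\Var F\leq\Var W=n^2\Var F+n\,\E\Var(f(Y_t)\mid X)$, which proves~\eqref{eq:variance}. The bound on $\Cov X$ is the case of linear $f$.

Now let $f$ take values in an interval of length $1$, and put $\psi(z):=\log\E e^{zF}$. By Hoeffding's lemma, $\log\E e^{\lambda W}\leq\psi(\lambda n)+n\lambda^2/8$. Hence~\eqref{eq:doubling} implies $\psi(2z)/(2z)\leq\psi(z)/z+z/(8n)$ for $z>0$. Iterating and using $\psi'(0)=0$, we get $\psi(z)\leq z^2/(8n)$. Thus $\Prob(F\geq1/8)\leq e^{-n/32}$.
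\end{proof}

We call $\nu$ \textit{$\sigma$-admissible} if $\E X=0$, the matrix $\Sigma:=\Cov X$ satisfies $\|\Sigma\|=\sigma$, and there are $b\in[\sigma^{-1/100},1]$ and $\kappa\in\R$ such that
\[
\nu\text{ is $b$-stable},\qquad m(b)\leq10^4\sigma^2,\qquad\E\bigl|\|X\|^2-\kappa\bigr|\leq10^4\sigma^2.
\]
Note that $\sigma$ is the standard deviation of the inner product of two independent copies of $X$. Until the end of this subsection, $\nu$ is $\sigma$-admissible and $\sigma$ exceeds a large absolute constant. Constants in $O(\cdot)$ are absolute, and every $o(1)$ is bounded in absolute value by a function of $\sigma$ alone that tends to $0$ as $\sigma\to\infty$. Put $\gamma_s:=N(0,s\Id+s^2\Sigma)$.

\begin{lemma}\label{lemma:gaussian}
For $0<s\leq b$ we have $\KL(\nu_s\,\|\,\gamma_s)=O(s^{5/2}\sigma^2b^{-3/2})$.
\end{lemma}
\begin{proof}
First we show that
\begin{equation}\label{eq:linear}
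m(t)\leq Vt\text{ for }0<t\leq b,\quad\text{where }V:=4m(b)/b.
\end{equation}
Let $\bar a$ be the average of $a_t(Y_{jt}-Y_{(j-1)t})$ over $1\leq j\leq n:=\lfloor b/t\rfloor$. By~\eqref{eq:variance}, we have $\E\|\bar a\|^2\leq(2t/b+1/n)m(t)\leq4t\,m(t)/b$. Since $m(t)=\E\langle X,\bar a\rangle=\E\langle a_b,\bar a\rangle$, the Cauchy--Schwarz inequality gives~\eqref{eq:linear}.

The best linear estimator of $X$ from $Y_t$ is $L_tY_t$, where $L_t:=\Sigma(\Id+t\Sigma)^{-1}$, and its error has covariance matrix $L_t$. Put $\rho(y):=a_t(y)-L_ty$, $\rho:=\rho(Y_t)$ and $e(t):=\E\|\rho\|^2$. The coordinates of $\rho$ are orthogonal to all affine functions of $Y_t$. Consequently,
\[
e(t)=\E\langle X,\rho\rangle\quad\text{and}\quad-\E\nabla\rho(Y_t)=L_t-\E A_t=\E\rho\rho^{\mathsf T}\preceq\Sigma.
\]
In particular, $\|\E\nabla\rho(Y_t)\|^2\leq2e(t)/b$.

For fixed $X$, expand $\rho$ in Hermite polynomials of $B_t/\sqrt t$, and let $\rho_j$ be the component of degree $j$. Applying~\eqref{eq:variance} to $\rho$ and to $A_t$, we get
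\[
\E\|\rho_0\|^2\leq\frac{2t}b\,e(t),\qquad
\E\|\rho_1\|^2=t\,\E\bigl\|\E[\nabla\rho(Y_t)\mid X]\bigr\|^2\leq\frac{2t}b\bigl(e(t)+t\,m'(t)\bigr).
\]
Let $N:=\sqrt{b/t}$, so that $t\leq Nt\leq b$, and let $\tilde\rho:=\E[\rho\mid X,B_{Nt}]$. By the Brownian bridge property, $\tilde\rho$ is a function of $Y_{Nt}$ alone, and so $e(t)=\E\langle X,\tilde\rho\rangle=\E\langle a_{Nt},\tilde\rho\rangle$. The correlation of $B_t$ and $B_{Nt}$ is $N^{-1/2}$, whence $\E\|\tilde\rho\|^2=\sum_jN^{-j}\E\|\rho_j\|^2$. Using~\eqref{eq:linear}, we obtain
\[
e(t)^2\leq NtV\Bigl(\Bigl(\frac{4t}b+\frac1{N^2}\Bigr)e(t)+\frac{2t^2m'(t)}{Nb}\Bigr)=5Vt^{3/2}b^{-1/2}e(t)+2Vt^3b^{-1}m'(t).
\]
Thus $e(t)\leq t^{3/2}b^{-1/2}(6V+m'(t))$.

The measures $\nu_s$ and $\gamma_s$ have the same mean and covariance, so $\KL(\nu_s\,\|\,\gamma_s)$ is the difference of their differential entropies. By Theorem~\ref{theorem:immse}, applied to $X$ and to a Gaussian vector with covariance $\Sigma$, it equals
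\[
\frac12\int_0^s\tr(L_t-\E A_t)\,dt=\frac12\int_0^se(t)\,dt\leq\frac72Vs^{5/2}b^{-1/2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{corollary:shell}
There is a subset $S$ of the support of $\nu$ with $\nu(S)=1-o(1)$ such that $\langle x,\Sigma x\rangle=(1+o(1))\sigma^2$ and $\bigl|\|x\|^2-\kappa\bigr|\leq\sigma^3$ for all $x\in S$.
\end{corollary}
\begin{proof}
The second condition holds with probability $1-o(1)$ by Markov's inequality. For the first one, take $s:=\sigma^{-9/10}$. By Lemma~\ref{lemma:gaussian} and Pinsker's inequality, the total variation distance between $\nu_s$ and $\gamma_s$ is $o(1)$. We have
\[
\frac{\langle Y_s,\Sigma Y_s\rangle-s\tr\Sigma}{s^2}=\langle X,\Sigma X\rangle+\frac2s\langle X,\Sigma B_s\rangle+\frac{\langle B_s,\Sigma B_s\rangle-s\tr\Sigma}{s^2}.
\]
The last two terms have mean zero and variances $4\tr\Sigma^3/s$ and $2\sigma^2/s^2$, which are $o(\sigma^4)$. If $X$ is replaced by a Gaussian vector with covariance $\Sigma$, then $\langle X,\Sigma X\rangle$ has mean $\sigma^2$ and variance $2\tr\Sigma^4=o(\sigma^4)$. So the left-hand side is $(1+o(1))\sigma^2$ with probability $1-o(1)$ under $\gamma_s$, and hence under $\nu_s$. The same then holds for $\langle X,\Sigma X\rangle$.
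\end{proof}

Next we estimate the characteristic function of the inner product. Put $\beta:=1/\log\sigma$.

\begin{lemma}\label{lemma:fourier}
Let $\mu$ be a measure on $S$ of total mass at most $1$, and let $0<\theta_0\leq\sigma^{-1/5}$. Then there is a set $Z$ with $\nu(Z)\leq\exp(-\sigma^{-1/50}/\theta_0)$ such that, for all $A\subseteq S\setminus Z$ and all $\theta\in[\theta_0/(1+\beta),\theta_0]$,
\[
\Bigl|\iint_{A\times A}\cos(\theta\langle x,y\rangle)\,d\mu\,d\mu-\mu(A)^2e^{-(1/2+o(1))\theta^2\sigma^2}\Bigr|\leq\frac14\,e^{-(1/2+o(1))\theta^2\sigma^2}.
\]
\end{lemma}
\begin{proof}
Put $u:=\theta\sigma$, $T:=8e^8$, $\tau:=(1+\beta)T\theta_0$ and $s:=\tau/(\beta(1-\beta))$. Then $s=O(\theta\log\sigma)$, and in particular $s\leq\sigma^{-1/10}\leq b$. By Lemma~\ref{lemma:gaussian}, we have $D:=\KL(\nu_s\,\|\,\gamma_s)=o(u^2)$.

We begin with a bound on the Laplace transform. Consider the convex function
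\[
G(g):=\int\exp\bigl(\beta\langle g,y\rangle-\beta^2s\|y\|^2/2\bigr)\,d\mu(y).
\]
Its mean under $\gamma_s$ is at most $W:=\max_{y\in S}\exp(\beta^2s^2\langle y,\Sigma y\rangle/2)=e^{(1/2+o(1))T^2u^2}$. So the complement of the convex set $K:=\{g:G(g)\leq We^{8(D+1)}\}$ has $\gamma_s$-measure at most $e^{-8(D+1)}$. Applying~\eqref{eq:DV} to its indicator multiplied by $8(D+1)$, we see that its $\nu_s$-measure is at most $1/8$. Let
\[
Z:=\{x:\Prob(sx+B_s\notin K)>1/4\}.
\]
By~\eqref{eq:concentration}, we have $\nu(Z)\leq e^{-b/(64s)}\leq\exp(-\sigma^{-1/50}/\theta_0)$. If $x,y\notin Z$, then with probability at least $1/2$ both $sx+B_s$ and $sy+B_s$ lie in $K$, and then so does $(1-\beta)sx+\beta sy+B_s$. Shifting the Gaussian measure, we get
\[
We^{8(D+1)}\geq\E\bigl[(G\mathbf 1_K)((1-\beta)sx+B_s)\bigr]=\int e^{\tau\langle x,y\rangle}\,\Prob\bigl((1-\beta)sx+\beta sy+B_s\in K\bigr)\,d\mu(y).
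\]
Therefore, for every $A\subseteq S\setminus Z$,
\begin{equation}\label{eq:laplace}
\iint_{A\times A}e^{\tau\langle x,y\rangle}\,d\mu\,d\mu\leq2e^8e^{(1/2+o(1))T^2u^2}.
\end{equation}

To pass to an imaginary exponent, we use Mehler's formula (see, e.g.,~\cite{J}). It states that the monic Hermite polynomials $h_n$ of the standard Gaussian measure satisfy
\[
\sum_{n\geq0}\frac{z^n}{n!}h_n(\xi)h_n(\eta)=\frac1{\sqrt{1-z^2}}\exp\frac{2z\xi\eta-z^2(\xi^2+\eta^2)}{2(1-z^2)}\quad\text{for }z\in\mathbb C,\ |z|<1.
\]
Choose coordinates in which $\Sigma$ is diagonal with entries $\lambda_j$. We omit the coordinates with $\lambda_j=0$, as they vanish on $S$. Since $\theta\lambda_j\leq2\theta/b\leq\sigma^{-1/6}$, there are numbers $z_j=\theta(1+O(\sigma^{-1/3}))$ with $z_j/(1+z_j^2\lambda_j^2)=\theta$. For complex $|\zeta|\leq T$, put
\[
\mathcal K_\zeta(x,y):=\prod_j\frac1{\sqrt{1-\zeta^2z_j^2\lambda_j^2}}\exp\frac{2\zeta z_jx_jy_j-\zeta^2z_j^2\lambda_j(x_j^2+y_j^2)}{2(1-\zeta^2z_j^2\lambda_j^2)}.
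\]
Mehler's formula with $z=\zeta z_j\lambda_j$, $\xi=x_j/\sqrt{\lambda_j}$ and $\eta=y_j/\sqrt{\lambda_j}$ shows that $\mathcal K_\zeta=\sum_{n\geq0}\zeta^nP_n$, where the $P_n$ are positive semidefinite kernels and $P_0=1$. For $x,y\in S$, Corollary~\ref{corollary:shell} gives
\[
e^{i\theta\langle x,y\rangle}=\omega(x)\omega(y)\mathcal K_i(x,y)\quad\text{and}\quad\mathcal K_T(x,y)=e^{-(1/2+o(1))T^2u^2}\exp\Bigl(\sum_j\tau_jx_jy_j\Bigr),
\]
where $\omega(x)=e^{-(1/4+o(1))u^2}$ is real and $0\leq\tau_j:=Tz_j/(1-T^2z_j^2\lambda_j^2)\leq\tau$. Hence
\[
\iint_{A\times A}e^{i\theta\langle x,y\rangle}\,d\mu\,d\mu=\sum_{n\geq0}i^np_n,\quad\text{where }p_n:=\iint_{A\times A}\omega(x)\omega(y)P_n(x,y)\,d\mu\,d\mu\geq0.
\]
Here $p_0=\mu(A)^2e^{-(1/2+o(1))u^2}$. The integral of $\exp(\sum_j\tau_jx_jy_j)$ over $A\times A$ is a power series in the $\tau_j$ with nonnegative coefficients, so it is at most the left-hand side of~\eqref{eq:laplace}. It follows that
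\[
\sum_{n\geq1}p_n\leq\frac1T\sum_{n\geq0}T^np_n=\frac1T\iint_{A\times A}\omega(x)\omega(y)\mathcal K_T(x,y)\,d\mu\,d\mu\leq\frac{2e^8}T\,e^{-(1/2+o(1))u^2}.
\]
Taking real parts finishes the proof.
\end{proof}

The next lemma says that inner products much smaller than $\sigma$ occur even in sets of very small measure.

\begin{lemma}\label{lemma:window}
There is a set $S'\subseteq S$ with $\nu(S')\geq1/2$ such that the following holds. If $A\subseteq S'$, $\nu(A)\geq\exp(-\sigma^{0.62})$, and $x,y$ are independent with law $\nu_A:=\nu(\,\cdot\mid A)$, then
\[
\Prob\bigl(|\langle x,y\rangle|\leq3\sigma^{0.6}\bigr)\geq1/\sigma.
\]
\end{lemma}
\begin{proof}
Put $\theta_1:=\sigma^{-2/3}$ and $\theta_2:=\sigma^{-1/5}$. Apply Lemma~\ref{lemma:fourier} to the restriction of $\nu$ to $S$ and to each of the $O(\log^2\sigma)$ numbers $\theta_0=\theta_2(1+\beta)^{-j}$, $j\geq0$, that are at least $\theta_1$. Remove all the resulting sets $Z$ from $S$. The remaining set $S'$ has measure $1-o(1)$.

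Fix $A$ and put $\varphi(\theta):=\E\cos(\theta\langle x,y\rangle)$. For $\theta_1\leq\theta\leq\theta_2$, the choice of $S'$ gives
\[
|\varphi(\theta)|\leq2\nu(A)^{-2}e^{-\theta^2\sigma^2/3}\leq2\exp(2\sigma^{0.62}-\sigma^{2/3}/3)=o(1/\sigma).
\]
For $0<\theta\leq\theta_1$, we apply Lemma~\ref{lemma:fourier} with $\mu=\nu_A$ and $\theta_0=\theta$. The exceptional set satisfies $\nu_A(Z)\leq\exp(\sigma^{0.62}-\sigma^{0.64})=o(1/\sigma)$. Using the estimate for $A\setminus Z$, we get
\[
\varphi(\theta)\geq e^{-(1/2+o(1))\theta^2\sigma^2}-\tfrac14e^{-(1/2+o(1))\theta^2\sigma^2}-o(1/\sigma).
\]
Consider the Fej\'er kernel
\[
J(z):=\int_0^{\theta_2}\Bigl(1-\frac\theta{\theta_2}\Bigr)\cos(\theta z)\,d\theta=\frac{1-\cos(\theta_2z)}{\theta_2z^2}.
\]
The two estimates of $\varphi$ yield $\E J(\langle x,y\rangle)\geq(\frac34\sqrt{\pi/2}-o(1))/\sigma\geq1/(2\sigma)$. On the other hand, $J(z)\leq\theta_2/2\leq1/4$ for all $z$, and $J(z)\leq1/(4\sigma)$ for $|z|\geq3\sigma^{0.6}$. The lemma follows.
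\end{proof}

\subsection{Properties of subgaussian vectors}
In this subsection we find an admissible measure inside the support of a subgaussian vector. We assume that $\E X=0$ and that
\begin{equation}\label{eq:subgaussian}
\Prob(\langle X,v\rangle\geq z)\leq e^{1-100z^2}\quad\text{and}\quad\E\bigl|\|X\|^2-\kappa\bigr|\leq1
\end{equation}
for some $\kappa$, all unit vectors $v$ and all $z\geq0$. Integrating the tail, we get $\E e^{50\langle X,v\rangle^2}\leq1+2e<e^2$. By~\eqref{eq:DV}, this implies that $\|\Cov X\|_{\op}\leq1$ and
\begin{equation}\label{eq:shift}
\Bigl\|\int x\,d\mu(x)\Bigr\|^2\leq\frac{\KL(\mu\,\|\,\nu)+2}{50}\quad\text{for every probability measure }\mu.
\end{equation}

We first pass to a vector whose covariance is not destroyed by a short observation.

\begin{lemma}\label{lemma:persistent}
If $\|\Cov X\|$ exceeds a large absolute constant, then there are a random vector $X^*$ with values in the support of $X$, numbers $M^*\geq\|\Cov X\|^2/4$ and $w\in[(\log M^*)^{-5},1]$, and a matrix $Q$ with $0\preceq Q\preceq(4/w)\Id$ such that
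\[
\|Q\|^2\leq M^*,\quad m^*(w)\leq M^*,\quad\E\bigl|\|X^*\|^2-\kappa\bigr|\leq M^*,\quad\E\tr(QA_w^*)\geq M^*/20.
\]
Here $m^*$ and $A^*$ are defined for $X^*$ as $m$ and $A$ are defined for $X$.
\end{lemma}
\begin{proof}
Let $\Sigma:=\Cov X$. Comparing $a_t$ with the best linear estimator, we get $m(t)\geq\tr(t\Sigma^2(\Id+t\Sigma)^{-1})$, and so $m(1/2)\geq\|\Sigma\|^2/4$. Starting from $t=1/2$, replace $t$ by $t+(\log m(t))^{-2}$ as long as this more than doubles $m(t)$. The process stops because $m$ is bounded, and the steps add up to at most $\sum_{j\geq0}(\log m(1/2)+j\log2)^{-2}\leq1/2$. So we find $t\leq1$ with
\[
M:=m(t)\geq\|\Sigma\|^2/4\quad\text{and}\quad m(t+\ell)\leq2M,\quad\text{where }\ell:=(\log M)^{-2}.
\]

Put $h:=\E[a_t\mid X]$. In the notation of Lemma~\ref{lemma:replica}, we have $h=\E[X'\mid X]$. This lemma and~\eqref{eq:shift} give $\E\|h\|^2\leq(M+2)/50\leq M/32$. Hence, for all $t'\in[t,t+\ell]$,
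\[
\E\langle a_t-h,a_{t'}\rangle\geq M-\sqrt{(M/32)\cdot2M}=3M/4.
\]
Given $X$, the vector $a_{t'}$ is a smooth function of $B_{t'}$ with derivative $A_{t'}$. By It\^o's formula (in the Clark--Ocone form),
\[
a_{t'}-\E[a_{t'}\mid X]=\int_0^{t'}\E[A_{t'}\mid X,\F_u]\,dB_u.
\]
Define the positive semidefinite random matrix $R:=\int_0^t\E[A_t\mid X,\F_u]\,du$. The It\^o isometry and the Cauchy--Schwarz inequality show that
\[
\E\|R\|^2\leq t\,\E\|a_t-h\|^2\leq M\quad\text{and}\quad\E\tr(RA_{t'})=\E\langle a_t-h,a_{t'}\rangle\geq3M/4
\]
for all $t'\in[t,t+\ell]$.

Consider the martingale $R_u:=\E[R\mid\F_u]$. Divide $[t,t+\ell]$ into $n:=\lceil128/\ell\rceil$ intervals of equal length $2w$; note that $w\geq(\log M)^{-5}$. On one of them, say $[t_1,t_1+2w]$, the function $\E\|R_u\|^2+m(u)$ increases by at most $2M/n$. Both summands are nondecreasing. So there is $t_2\in[t_1+w,t_1+2w]$ with $\E\|A_{t_2}\|^2=m'(t_2)\leq2M/(nw)=4M/\ell$, and $\E\|R_{t_2}-R_{t_1}\|^2\leq2M/n$. Since $\E\tr(R_{t_2}A_{t_2})=\E\tr(RA_{t_2})$, we obtain
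\[
\E\tr(R_{t_1}A_{t_2})\geq3M/4-\sqrt{(2M/n)(4M/\ell)}\geq M/2.
\]
Let $Q$ be obtained from $R_{t_1}$ by replacing all eigenvalues greater than $4/w$ with zero. Then $\E\tr(R_{t_1}-Q)\leq wM/4$. Estimating $X$ by $(Y_{t_2}-Y_{t_1})/(t_2-t_1)$, we see that $\E[A_{t_2}\mid\F_{t_1}]\preceq\Id/w$. Thus $\E\tr(QA_{t_2})\geq M/4$.

Finally, the $\F_{t_1}$-measurable random variable
\[
M^*:=M+\|Q\|^2+\E\Bigl[\|a_{t_2}\|^2+\bigl|\|X\|^2-\kappa\bigr|\ \Big|\ \F_{t_1}\Bigr]
\]
has mean at most $5M$. So $\E[\tr(QA_{t_2})\mid\F_{t_1}]\geq M^*/20$ with positive probability. Fix such an outcome of the observation up to time $t_1$, and let $X^*$ have the corresponding conditional law. Then $Y_{t_1+u}-Y_{t_1}$ is the observation process of $X^*$. As $w\leq t_2-t_1$, the required inequalities follow by monotonicity.
\end{proof}

\begin{lemma}\label{lemma:admissible}
If $\|\Cov X\|$ exceeds a large absolute constant, then a translate of the support of $X$ carries a $\sigma$-admissible measure for some $\sigma\geq\|\Cov X\|/160$.
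\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemma:persistent} and drop the stars from the notation. Put $b:=w^2/640$, and let $U$ be given by Lemma~\ref{lemma:decomposition}. The function $g(u):=\E\|\E[X\mid U,Y_u]\|^2$ is nondecreasing and $g\geq m$. By Theorem~\ref{theorem:immse},
\[
I(U;Y_u)=I(X;Y_u)-I(X;Y_u\mid U)=\frac12\int_0^u(g-m).
\]
Since $I(U;Y_u)\leq I(U;X)\leq2I(U;Y_b)$ for all $u$, and $m\leq M$ on $[0,w]$, we have
\[
2b(g(b)-M)\leq\int_b^{3b}(g-m)\leq\int_b^\infty(g-m)\leq\int_0^b(g-m)\leq b\,g(b).
\]
Hence $g(b)\leq2M$, and there is $u\in[w/2,w]$ with $g(u)-m(u)\leq4bM/w$.

Put $\Sigma_U:=\Cov(X\mid U)$. We have $\E\Sigma_U\succeq\E\Cov(X\mid U,Y_u)$, and the matrix $\E A_u-\E\Cov(X\mid U,Y_u)$ is positive semidefinite with trace $g(u)-m(u)$. Therefore,
\[
\E\tr(Q\Sigma_U)\geq\frac M{20}-\frac4w\cdot\frac{4bM}w=\frac M{40},\quad\text{and so}\quad\E\|\Sigma_U\|^2\geq\frac M{1600}.
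\]
Comparing expectations, we find a value of $U$ for which $\sigma:=\|\Sigma_U\|$ satisfies
\[
M+\E\Bigl[\|\E[X\mid U,Y_b]\|^2+\bigl|\|X\|^2-\kappa\bigr|\ \Big|\ U\Bigr]\leq6400\,\sigma^2.
\]
Condition on this value and let $z$ be the conditional mean of $X$; then $\|z\|\leq80\sigma$. We claim that the law of $X-z$ is $\sigma$-admissible. It is $b$-stable, and $b\geq(\log M)^{-10}/640\geq\sigma^{-1/100}$ because $\sigma\geq\sqrt M/80$ is large. Centering can only decrease $m(b)$. Lastly, since $\|X-z\|^2=\|X\|^2-2\langle X-z,z\rangle-\|z\|^2$, the mean deviation of $\|X-z\|^2$ from $\kappa-\|z\|^2$ is at most $6400\sigma^2+160\sigma^{3/2}\leq10^4\sigma^2$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:ramsey}}\label{section:ramsey}

Put $k:=\lceil1/\varepsilon\rceil$ and rescale the given set $P$, which we may assume to be finite, so that it lies in a ball of radius $\sqrt k$. Give each pair of distinct points $x,y$ the color $\lfloor\|x-y\|^2\rfloor$. There are at most $5k$ colors. Suppose that there is no monochromatic clique of size $r$. We have to show that $\log|P|$ is at most $k$ times a constant depending on $r$.

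Let us call a sequence of distinct points $x_1,\dots,x_n$ a \textit{chain} with colors $c_1,\dots,c_n$ if the pair $x_i,x_j$ has color $c_i$ whenever $i<j$. By our assumption, no color occurs $r$ times in a chain.

For a nonempty set $W\subseteq P$, let $\Var W$ be the variance of a uniformly random point of $W$, and put
\[
\Phi(W):=\log|W|-100\Var W.
\]
We call $W$ \textit{extremal} if $\Phi(W')\leq\Phi(W)$ for all nonempty $W'\subseteq W$. Consider an extremal set $W$ with $n:=|W|\geq4$. Place the origin at its barycenter, let $X$ be a uniformly random point of $W$, and put $\kappa:=\Var W$. For $x\in W$ we have $\Var(W\setminus\{x\})\leq\kappa-(\|x\|^2-\kappa)/(n-1)$. As $\log\frac n{n-1}\leq\frac1{n-1}$, extremality gives
\begin{equation}\label{eq:radius}
\|x\|^2\leq\kappa+1/100\quad\text{for all }x\in W.
\end{equation}
Since $\E\|X\|^2=\kappa$, it follows that $\E\bigl|\|X\|^2-\kappa\bigr|\leq1$. Furthermore, if $W'\subseteq W$ has barycenter $z$, then $\Var W'\leq\kappa+1/100-\|z\|^2$, and hence $|W'|/|W|\leq e^{1-100\|z\|^2}$. Applying this to the intersections of $W$ with half-spaces, we conclude that $X$ satisfies~\eqref{eq:subgaussian}.

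Let $\sigma_0$ be a sufficiently large constant depending only on $r$. We distinguish two cases: $\|\Cov X\|\geq\sigma_0$ and $\|\Cov X\|<\sigma_0$.

\subsection{The case of large covariance}
We show that this case is impossible. By Lemma~\ref{lemma:admissible}, after a translation $W$ carries a $\sigma$-admissible measure $\nu$ with $\sigma\geq\sigma_0/160$. Let $S'$ be the set from Lemma~\ref{lemma:window}. By Corollary~\ref{corollary:shell}, there is $A_0\subseteq S'$ with $\nu(A_0)\geq\sigma^{-4}$ on which $\lfloor\|x\|^2\rfloor$ is constant. Call a pair $x,y\in A_0$ \textit{good} if $|\langle x,y\rangle|\leq3\sigma^{0.6}$. The points of a good pair are distinct, because $\|x\|^2\geq\langle x,\Sigma x\rangle/\|\Sigma\|\geq\sigma/2$. All good pairs together use at most $q:=\lfloor13\sigma^{0.6}\rfloor$ colors.

Suppose that $A_j\subseteq A_0$ and $\nu(A_j)\geq\exp(-\sigma^{0.62})$. By Lemma~\ref{lemma:window}, there are a point $x_{j+1}\in A_j$ and a set $A_{j+1}\subseteq A_j$ with
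\[
\nu(A_{j+1})\geq\nu(A_j)/(q\sigma)\geq\nu(A_j)/\sigma^2
\]
such that all pairs $x_{j+1},y$ with $y\in A_{j+1}$ are good and have the same color. If $\sigma_0$ is large enough, then $\sigma^{-4-2qr}\geq\exp(-\sigma^{0.62})$, so we can make $qr$ such steps. We get a chain of length $qr$ with at most $q$ different colors, a contradiction.

\subsection{The case of small covariance}
Let $X'$ be an independent copy of $X$. Since $\E\langle X,X'\rangle^2=\|\Cov X\|^2$, we have
\[
\E\bigl|\|X-X'\|^2-2\kappa\bigr|\leq L:=2+2\sigma_0.
\]
So there is $x\in W$ such that $\bigl|\|x-y\|^2-2\kappa\bigr|\leq2L$ for at least half of the points $y\in W$. These pairs use at most $4L+2$ colors. Hence $x$ is joined in a single color to a set $W'\subseteq W\setminus\{x\}$ with $|W'|\geq|W|/(16L+8)$. By~\eqref{eq:radius}, we have $\Var W'\leq\kappa+1/100$, and thus
\[
\Phi(W')\geq\Phi(W)-L',\quad\text{where }L':=1+\log(16L+8).
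\]

Now start from $P$, for which $\Phi(P)\geq\log|P|-100k$, and repeat the following step. Replace the current set by a subset $W$ maximizing $\Phi$, which is extremal, record the point $x$ found above, and pass to $W'$. Each step decreases $\Phi$ by at most $L'$, and a step is possible as long as $\Phi\geq\log4$. The recorded points form a chain, so there are fewer than $5kr$ steps. Therefore,
\[
\log|P|\leq100k+5krL'+\log4,
\]
which proves the theorem.\qed

\section{Proof of Theorem~\ref{theorem:angles}}\label{section:angles}

\subsection{Proof of the upper bound}
We need two facts from~\cite{HKK}; see Lemma~4.4 and Proposition~4.10 there. We write $\mathcal H^s$ for the $s$-dimensional Hausdorff measure.

\begin{lemma}\label{lemma:known}
\textup{(a)} If a bounded set $A\subset\R^d$ has upper Minkowski dimension greater than $t>0$, then for some $a>0$ it contains more than $2^t$ points with all distances in $[a,4a]$.

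\textup{(b)} Suppose that every analytic set $A\subseteq\R^d$ with $\mathcal H^s(A)>0$ contains an angle from $(\alpha-\delta,\alpha+\delta)$. Then every such set contains an angle from $(\pi-\alpha-\delta',\pi-\alpha+\delta')$ for each $\delta'>\delta$.
\end{lemma}

\begin{corollary}\label{corollary:simplex}
Let $0<\delta\leq1$. Every bounded set in $\R^d$ of upper Minkowski dimension greater than $24C_r/\delta$ contains $r$ points for which the ratio of the largest distance to the smallest one is at most $1+\delta$.
\end{corollary}
\begin{proof}
Lemma~\ref{lemma:known}(a) gives more than $e^{16C_r/\delta}$ points in a ball of radius $4a$ with all distances at least $a$. By Theorem~\ref{theorem:ramsey} with $\varepsilon=\delta/16$, the squared distances between some $r$ of them differ by at most $\delta a^2$.
\end{proof}

A set of Hausdorff dimension greater than $t$ has a bounded subset of upper Minkowski dimension greater than $t$. The angles of a triangle with side ratios at most $1+\delta$ are $\pi/3+O(\delta)$. Thus Corollary~\ref{corollary:simplex} with $r=3$ gives $\widetilde C(\pi/3,\delta)=O(1/\delta)$. If a set avoids an open interval of angles, then so does its closure. Hence Lemma~\ref{lemma:known}(b) gives $\widetilde C(2\pi/3,\delta)\leq\widetilde C(\pi/3,\delta/2)=O(1/\delta)$.

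\subsection{Proof of the lower bound}\label{subsection:lower}
Given numbers $q_1>\dots>q_h>q_{h+1}=0$, take orthonormal vectors indexed by the nonempty binary words of length at most $h$, and put
\[
p_a:=\sum_{i=1}^h\sqrt{(q_i-q_{i+1})/2}\;e_{a_1\dots a_i}\quad\text{for }a\in\{0,1\}^h.
\]
Then $\|p_a-p_b\|^2=q_i$, where $i$ is the first position at which $a$ and $b$ differ. Denote this set of $2^h$ points by $P$. Note in passing that the choice $h=\lfloor1/\varepsilon\rfloor$ and $q_i=2\varepsilon(h+1-i)$ shows that the exponent in Theorem~\ref{theorem:ramsey} has the right order.

Let $N:=\lfloor1/(16\delta)\rfloor$, which we may assume to be large. We take for $q_1,\dots,q_h$ all integer powers of $1+1/N$ that lie in the intervals $[j-1/4,j+1/4]$, where $j$ is odd and $3\leq j\leq N/2$. Such an interval contains at least $\lfloor N/(2j)\rfloor\geq N/(4j)$ powers, so $h\geq c_1N\log N$ for an absolute constant $c_1>0$. We have
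\begin{equation}\label{eq:sumfree}
|q_i-q_j-q_l|\geq q_i/(4N)\quad\text{whenever }i<j,l\leq h+1.
\end{equation}
Indeed, if $j,l\leq h$, then $q_i-q_j-q_l$ is within $3/4$ of an odd integer, so its absolute value is at least $1/4$. Otherwise, $q_i-q_j-q_l\geq q_i/(N+1)$.

\begin{lemma}\label{lemma:segments}
If $a\neq b$ and $a'\neq b'$, then the angle $\phi$ between $p_a-p_b$ and $p_{a'}-p_{b'}$ satisfies $\bigl||\cos\phi|-1/2\bigr|\geq1/(8N)$.
\end{lemma}
\begin{proof}
Let $a,b$ first differ at position $i$, and let $a',b'$ first differ at position $i'$. We may assume that $i\leq i'$. We have
\[
2\sqrt{q_iq_{i'}}\cos\phi=\|p_a-p_{b'}\|^2-\|p_a-p_{a'}\|^2+\|p_b-p_{a'}\|^2-\|p_b-p_{b'}\|^2.
\]
Swapping $a$ and $b$ if necessary, assume that $a_i=a'_i$.

Suppose that $i<i'$. Then the last two terms cancel. The first two squared distances are either equal or both at most $q_{i'}$. So $|\cos\phi|\leq\frac12\sqrt{q_{i'}/q_i}\leq\frac12(1+1/N)^{-1/2}\leq\frac12-\frac1{8N}$.

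Suppose that $i=i'$. If $a$ and $a'$ differ before position $i$, then the four squared distances are equal and $\cos\phi=0$. Otherwise, $\cos\phi=(2q_i-q_j-q_l)/(2q_i)>0$ for some $j,l>i$, and we use~\eqref{eq:sumfree}.
\end{proof}

Put $\rho:=N^{-3}$ and $K:=\{\sum_{n\geq0}\rho^nx_n:x_n\in P\}$. All distances in $P$ lie in $[1,\sqrt N]$. So the difference of the points of $K$ given by two distinct sequences is a positive multiple of $p_a-p_b+v$, where $a\neq b$ and $\|v\|\leq2N^{-5/2}$. In particular, it is nonzero, and its unit direction vector is within $4N^{-5/2}$ of that of $p_a-p_b$. By Lemma~\ref{lemma:segments}, every angle $\phi$ contained in $K$ satisfies
\[
\bigl||\cos\phi|-1/2\bigr|\geq\frac1{8N}-8N^{-5/2}\geq\frac1{16N}\geq\delta.
\]
Hence $K$ contains no angle at distance less than $\delta$ from $\pi/3$ or $2\pi/3$. Finally, $K$ is the disjoint union of the $2^h$ compact sets $p_a+\rho K$. By the formula for the dimension of a self-similar set~\cite[Theorem~4.14]{M},
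\[
\dim K=\frac{h\log2}{3\log N}\geq\frac{c_1\log2}3\,N\geq\frac c\delta.
\]
This completes the proof of Theorem~\ref{theorem:angles}.\qed

\section{Discussion}\label{section:discussion}

The proof of the upper bound in~\eqref{eq:old} also builds a chain, but each of its steps may shrink the set by a factor equal to the number of colors. In our proof a step costs only a constant, unless the distances are widely spread. In the latter case Lemma~\ref{lemma:window} lets us keep the whole chain inside one short interval of colors. The Euclidean structure enters through the Gaussian observations and through the positive semidefiniteness of the kernels $P_n$.

Several of our tools come from other areas. The process of the conditional laws of $X$ given $\F_t$ is Eldan's stochastic localization~\cite{E13}, in the form described by El Alaoui and Montanari~\cite{EM}. Stability is a strong data processing inequality in the sense of Ahlswede and G\'acs~\cite{AG}, and the proof of Lemma~\ref{lemma:decomposition} follows the description of such inequalities through convex envelopes by Anantharam, Gohari, Kamath and Nair~\cite{AGKN}. Lemma~\ref{lemma:window} is in the spirit of the theorems of Frankl and R\"odl~\cite{FR} and of Klartag and Regev~\cite{KR} on inner products in large subsets of the cube and the sphere. The difference is that our measure has no symmetry or product structure.

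For the lower bound, we use a homothetic self-similar set generated by a finite configuration, as in~\cite{HKK} and~\cite{H}, and the idea of giving this configuration a hierarchy of distances goes back to Harangi~\cite{H}. The contraction ratio is a power of $\delta$, which costs a factor $\log(1/\delta)$ in the dimension. We win this factor back by spreading the distances over about $\log(1/\delta)$ dyadic scales. The sum-free condition~\eqref{eq:sumfree} prevents different scales from combining into an angle close to $\pi/3$.

\section{Open problems}\label{section:problems}

Our constants in Theorem~\ref{theorem:angles} are very far from each other. We expect that there is an asymptotic formula.

\begin{conjecture}
The limit of $\delta\,\widetilde C(\pi/3,\delta)$ as $\delta\to0$ exists.
\end{conjecture}

It is also natural to ask for which norms Theorem~\ref{theorem:ramsey} remains true. It fails in $\ell_\infty$: Any coloring of pairs with $k$ colors can be realized there by distances from $\{1+j/k:1\leq j\leq k\}$, and $R_k(3)$ grows superexponentially. In the positive direction, we have the following.

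\begin{proposition}\label{proposition:lp}
Let $1\leq p\leq2$ and $0<\varepsilon\leq1$. Any set of at least $e^{C_r/\varepsilon}$ points in the unit ball of $\ell_p$ contains $r$ points whose pairwise distances lie in an interval of length $\varepsilon$.
\end{proposition}
\begin{proof}
By a theorem of Schoenberg~\cite{S}, there is a map $\Psi$ from $\ell_p$ to a Hilbert space with $\|\Psi(x)-\Psi(y)\|^2=\|x-y\|_p$. It sends the unit ball into the unit ball centered at $\Psi(0)$, so Theorem~\ref{theorem:ramsey} applies.
\end{proof}

\begin{problem}
Does Proposition~\ref{proposition:lp} hold for $2<p<\infty$, with a constant depending on $r$ and $p$?
\end{problem}

\end{document}
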